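\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Stability of the generalized Lagrangian mean curvature flow]{A short proof of the stability of the generalized Lagrangian mean curvature flow in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Jin-Liu that every special Lagrangian graph in the cotangent bundle of a compact Riemannian manifold is exponentially stable under the generalized Lagrangian mean curvature flow, for perturbations of the potential with small Hessian. We regard the flow as a homogeneous linear equation and use only the maximum principle and the linear interior Schauder estimate. No evolution inequalities for derivatives and no Harnack inequality are needed.
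\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangian submanifolds of Calabi-Yau manifolds minimize volume \cite{HL}. One may try to reach them by the mean curvature flow, which keeps the Lagrangian condition when the ambient metric is K\"ahler-Einstein \cite{S96}. Outside this setting the velocity has to be corrected. Behrndt \cite{B11} did so for almost Einstein K\"ahler manifolds, and Smoczyk-Wang \cite{SW} for almost K\"ahler manifolds with an Einstein connection. The resulting equation
\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=\widehat H,
\end{equation}
where $\widehat H$ is the generalized mean curvature vector of the immersion $F$, is the generalized Lagrangian mean curvature flow. Smoczyk-Tsui-Wang \cite{STW} showed that this theory applies to the cotangent bundle of any Riemannian manifold $(X,g)$, and obtained the first stability result there.

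\begin{thm}[Theorem 3 in \cite{STW}]
If $X$ is a round sphere and $u_0$ is small in $C^2$, then the flow \eqref{flow} issuing from the graph of $du_0$ exists for all time and tends to the zero section of $T^*X$.
\end{thm}

They noted that positive sectional curvature suffices. Jin-Liu \cite{JL} removed the curvature assumption and replaced the zero section by an arbitrary special Lagrangian graph. Related theorems are due to Han-Jin \cite{HJ} for the line bundle mean curvature flow, and to Lee-Tsai \cite{LT} for minimal Lagrangians in K\"ahler-Einstein manifolds of non-positive scalar curvature. All these proofs rest on evolution inequalities for derivatives of the potential.

The purpose of this paper is to give a short proof of the theorem of Jin-Liu (Theorem 1.3 in \cite{JL}), which we state with explicit estimates.

\begin{thm}\label{main}
Let $(X,g)$ be a compact $n$-dimensional Riemannian manifold, and let $\hat\chi$ be a closed $1$-form whose graph in $T^*X$ is special Lagrangian. There are positive constants $\delta_0$, $K$, $\lambda$, $C_1,C_2,\dots$, depending only on $n$, $g$ and $\hat\chi$, with the following property. If $u_0\in C^\infty(X)$ and $|D^2u_0|_g^2\leqslant\delta_0$, then the flow \eqref{flow} issuing from the graph of $\hat\chi+du_0$ exists smoothly for all $t\geqslant0$. It consists of the graphs of $1$-forms $\hat\chi+du(\cdot,t)$, and
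\begin{alignat}{2}
\sup_X|D^2u(\cdot,t)|_g&\leqslant K\sup_X|D^2u_0|_g &\qquad&\text{for } t\geqslant0,\label{main1}\\
\|du(\cdot,t)\|_{C^k(X)}&\leqslant C_ke^{-\lambda t}&&\text{for } t\geqslant1,\ k\geqslant1.\label{main2}
\end{alignat}
In particular, the flow converges to the graph of $\hat\chi$ exponentially in $C^\infty$.
\end{thm}

The proof in \cite{JL} has three main parts: a $C^2$-estimate from an auxiliary function built on three evolution equations, a Calabi-type third-order estimate, and a Li-Yau type Harnack inequality. We need none of them. Since the angle of $\hat\chi$ is constant, the potential solves a homogeneous linear equation $\dot u=a^{ij}D_iD_ju$, where $a$ is a smooth function of $x$ and $D^2u$. Two facts about such linear equations suffice.

The first difficulty is that only $\delta=\sup|D^2u_0|$ is small, so the Schauder estimate cannot be used up to $t=0$. The key observation is that the maximum principle gives $|u-u_0|\leqslant C\delta t$. On a cylinder of radius $r\sim\sqrt t$ at time $t$, the solution is therefore within $C\delta r^2$ of an affine function. This is exactly what the \emph{interior} Schauder estimate needs in order to bound $D^2u$ by $C\delta$ in a scale-invariant H\"older norm (Proposition \ref{key}). The same norm controls $a$, so the estimate closes. This one step replaces both the second- and third-order estimates.

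The second difficulty is convergence. The strong maximum principle and compactness show that the oscillation of $u$ itself drops by a fixed factor in each unit of time (Lemma \ref{decay}). This gives the rate and identifies the limit at once, so no uniqueness theorem for special Lagrangian graphs is required.

The devices we combine have precedents. Koch-Lamm \cite{KL} use scale-invariant norms for parabolic equations with rough data. In Section 4.3 of their survey they state a local existence theorem for fully nonlinear equations with $C^{1,1}$ data, based on kernel estimates and a fixed point argument. Subtracting a polynomial and rescaling is basic in the small perturbation theory of Savin \cite{Sav} and Wang \cite{W}. Iterating an oscillation estimate is the method of Cao \cite{Cao}, followed in \cite{JL}, and obtaining such an estimate by compactness is a standard argument. No theorem from these papers is used below.

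Section \ref{s2} recalls the scalar form of the flow and the linear theory. Section \ref{s3} contains the key estimate. Long-time existence is proved in Section \ref{s4}, and exponential convergence in Section \ref{s5}.

\section{Preliminaries}\label{s2}

As usual $X$ has no boundary. Treating each component separately, we assume that it is connected. The covariant derivative $D$, the distance $d$ and all pointwise norms are those of $g$, and a dot denotes $\partial/\partial t$.

\subsection{The flow in the graph case}

For a symmetric $2$-tensor $B$ with eigenvalues $\mu_1,\dots,\mu_n$ with respect to $g$, put
\[
\Theta(B)=\sum_{i=1}^n\arctan\mu_i,\qquad \eta(B)_{ij}=g_{ij}+B_{ik}g^{kl}B_{lj},
\]
and let $\eta(B)^{ij}$ be the inverse matrix. In an orthonormal frame $\Theta$ is a continuous branch of $\operatorname{Im}\log\det(I+\sqrt{-1}B)$. Hence it is smooth, and for symmetric $S$,
\begin{equation}\label{dTheta}
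\frac{d}{ds}\Big|_{s=0}\Theta(B+sS)=\tr\big((I+B^2)^{-1}S\big)=\eta(B)^{ij}S_{ij}.
\end{equation}

We use the following facts about the flow. The graph of a closed $1$-form $\chi$ has Lagrangian angle $\Theta(D\chi)$, and it is special Lagrangian when this function is constant. A family of graphs of closed $1$-forms $\chi_t$ solves \eqref{flow} up to tangential diffeomorphisms if and only if $\dot\chi_t=d\,\Theta(D\chi_t)$ (Propositions 5.1 and 5.2 in \cite{STW}). From any compact Lagrangian in $T^*X$, the flow exists smoothly for a short time and remains Lagrangian (Theorems 1 and 2 in \cite{SW}, Theorem 1 in \cite{STW}).

Let $\hat\theta$ be the constant $\Theta(D\hat\chi)$. A flow that starts at the graph of $\hat\chi+du_0$ remains a graph $\chi_t$ for a short time. Setting $u=u_0+\int_0^t(\Theta(D\chi_s)-\hat\theta)\,ds$, we get $\chi_t=\hat\chi+du$ and
\begin{equation}\label{scalar}
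\dot u=\Theta(D\hat\chi+D^2u)-\hat\theta,\qquad u(\cdot,0)=u_0.
\end{equation}
Conversely, every solution of \eqref{scalar} gives a solution of \eqref{flow}. Solutions of \eqref{scalar} are unique by \eqref{dTheta} and the maximum principle. Thus, for each smooth $u_0$, equation \eqref{scalar} has a unique smooth solution on a maximal interval $[0,T_*)$, and it suffices to study this solution.

\subsection{Scale-invariant H\"older norms}

Fix $\alpha=\frac12$ and set
\[
r(t)=r_0\min\{1,\sqrt t\},\qquad r_0=\tfrac14\min\{1,\inj X\}.
\]
For $x\in X$, $t>0$ and $r=r(t)$, define the cylinders
\[
Q=Q(x,t)=B_r(x)\times[t-r^2,t],\qquad Q'=Q'(x,t)=B_{2r}(x)\times[t-4r^2,t].
\]
All times in $Q'$ are at least $3t/4$.

To compare tensors at different points, realize $(TX,g)$ as a subbundle of a trivial Euclidean bundle, so that tensors become vector-valued functions. The resulting H\"older norms on $B_{2r}(x)$ are equivalent to those of the components in normal coordinates at $x$, uniformly in $x$ and $r$. For a time-dependent tensor $S$, write
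\[
q_S(x,t;y,s)=\frac{|S(x,t)-S(y,s)|}{\big(d(x,y)+|t-s|^{1/2}\big)^\alpha},
\]
with value $0$ when the two points coincide. The $C^\alpha$ norm of $S$ on a set is $\sup|S|+\sup q_S$, taken over points and pairs of points of that set. We put
\[
|S|_Q=\sup_Q|S|+r^\alpha\sup_{Q\times Q}q_S,
\]
define $|S|_{Q'}$ in the same way, and set
\[
\|S\|_T=\sup_{X\times[0,T]}|S|+\sup_{\substack{x,y\in X\\ 0\leqslant s\leqslant t\leqslant T}}r(t)^\alpha q_S(x,t;y,s).
\]

\begin{lem}\label{norms}
For smooth $S$, the function $T\mapsto\|S\|_T$ is continuous and $\|S\|_0=\sup_X|S(\cdot,0)|$. Moreover, with suprema over $x\in X$ and $0<t\leqslant T$,
\begin{equation}\label{local}
\tfrac12\sup|S|_{Q'(x,t)}\leqslant\|S\|_T\leqslant3\sup|S|_{Q(x,t)}.
\end{equation}
\end{lem}

\begin{proof}
Since $S$ is smooth and $\alpha<1$, the quotient $q_S$ is continuous, also on the diagonal. Together with $r(0)=0$, this gives the first two assertions. The left inequality in \eqref{local} holds because $r(s)\geqslant r(t)/2$ for all times $s$ in $Q'(x,t)$. For the right one, let $s\leqslant t$ and $t>0$. Either $(y,s)\in Q(x,t)$, or $d(x,y)+|t-s|^{1/2}\geqslant r(t)$, in which case $r(t)^\alpha q_S(x,t;y,s)\leqslant2\sup|S|$.
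\end{proof}

\subsection{Linear parabolic equations}

We use two classical results. The first is the maximum principle (Chapter II in \cite{Lie}). Let $a$ be a continuous positive definite tensor on $X\times[t_1,t_2]$, and let $w,\dot w,Dw,D^2w$ be continuous there. If $\dot w\leqslant a^{ij}D_iD_jw$, then $\max_Xw(\cdot,t)$ is non-increasing. If, in addition, $w$ attains its maximum over $X\times[t_1,t_2]$ at time $t_2$, then $w$ is constant.

The second is the interior Schauder estimate (Chapter 8 in \cite{Kry}, Chapter IV in \cite{Lie}), rescaled from a cylinder of unit size.

\begin{thm}\label{schauder}
Let $w$ be smooth on $Q'$ and satisfy, in normal coordinates,
\[
\dot w=a^{ij}\partial_i\partial_jw+b^k\partial_kw+f,\qquad (a^{ij})\geqslant\Lambda^{-1}I,\qquad |a|_{Q'}+|b|_{Q'}\leqslant\Lambda.
\]
Then, with $C$ depending only on $n$, $g$ and $\Lambda$,
\[
r^{-2}|w|_Q+r^{-1}|Dw|_Q+|D^2w|_Q+|\dot w|_Q\leqslant C\Big(r^{-2}\sup_{Q'}|w|+|f|_{Q'}\Big).
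\]
\end{thm}

Taking $b^k=-a^{ij}\Gamma^k_{ij}$, we may apply it to the operator $a^{ij}D_iD_j$.

\section{A linear estimate along the flow}\label{s3}

\begin{defi}
A smooth symmetric tensor $a=(a^{ij})$ on $X\times[0,T]$ is $\Lambda$-admissible if $a\geqslant\Lambda^{-1}g^{-1}$ and $\|a\|_T\leqslant\Lambda$.
\end{defi}

\begin{lem}\label{linearize}
The solution of \eqref{scalar} satisfies a linear equation
\begin{equation}\label{linear}
\dot u=a^{ij}D_iD_ju.
\end{equation}
There is a constant $\Lambda$, depending only on $n$, $g$ and $\hat\chi$, such that $a$ is $\Lambda$-admissible on $X\times[0,T]$ whenever $\|D^2u\|_T\leqslant1$.
\end{lem}

\begin{proof}
Since $\Theta(D\hat\chi)=\hat\theta$, formula \eqref{dTheta} gives \eqref{linear} with
\[
a=A(x,D^2u),\qquad A^{ij}(x,S)=\int_0^1\eta\big(D\hat\chi(x)+sS\big)^{ij}\,ds.
\]
The map $A$ is smooth and positive definite. On the compact set $\{|S|\leqslant1\}$ it is therefore bounded, uniformly positive and Lipschitz:
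\[
|A(x,S)-A(y,S')|\leqslant C\big(d(x,y)+|S-S'|\big).
\]
If $\|D^2u\|_T\leqslant1$, it follows that $q_a\leqslant C(1+q_{D^2u})$, and so $\|a\|_T\leqslant C$.
\end{proof}

The following estimate is the main step.

\begin{pro}\label{key}
Let $a$ be any $\Lambda$-admissible tensor on $X\times[0,T]$, and let $u$ be a smooth solution of \eqref{linear} with initial value $u_0$. Then
\[
\|D^2u\|_T\leqslant K\sup_X|D^2u_0|,
\]
where $K\geqslant1$ depends only on $n$, $g$ and $\Lambda$, and not on $T$.
\end{pro}

\begin{proof}
Let $\delta=\sup|D^2u_0|$. Since $Du_0$ vanishes at a maximum point of $u_0$, integration along geodesics gives
\begin{equation}\label{initial}
|Du_0|\leqslant\delta\diam X,\qquad \osc u_0\leqslant\delta(\diam X)^2.
\end{equation}
As $|a^{ij}D_iD_ju_0|\leqslant\Lambda\delta$, the functions $u_0+\Lambda\delta t$ and $u_0-\Lambda\delta t$ are a supersolution and a subsolution of \eqref{linear}. The constants $\max u_0$ and $\min u_0$ are solutions. Comparing $u$ with these four functions, we obtain
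\begin{equation}\label{barrier}
|u(\cdot,t)-u_0|\leqslant\min\{\Lambda\delta t,\ \osc u_0\}\leqslant C\delta\,r(t)^2.
\end{equation}

Fix $x\in X$ and $0<t\leqslant T$, and let $r=r(t)$. In normal coordinates $y$ centered at $x$, let
\[
\ell(y)=u_0(x)+\partial_ku_0(x)\,y^k,\qquad w=u-\ell.
\]
Taylor's formula along radial geodesics gives $|u_0-\ell|\leqslant\frac12\delta|y|^2$. Combined with \eqref{barrier}, this yields
\[
\sup_{Q'}|w|\leqslant C\delta r^2.
\]
Also $D_iD_j\ell=-\Gamma^k_{ij}\,\partial_ku_0(x)$, so $|D^2\ell|_{Q'}\leqslant C\delta$ by \eqref{initial}. Since $|a|_{Q'}\leqslant2\Lambda$ by \eqref{local}, we have
\[
\dot w=a^{ij}D_iD_jw+f,\qquad f=a^{ij}D_iD_j\ell,\qquad |f|_{Q'}\leqslant C\delta.
\]
Theorem \ref{schauder} now gives $|D^2w|_Q\leqslant C\delta$, and hence $|D^2u|_Q\leqslant C\delta$. The constant does not depend on $(x,t)$, so \eqref{local} completes the proof.
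\end{proof}

\section{The long-time existence of the flow}\label{s4}

Let $\Lambda$ be given by Lemma \ref{linearize}, let $K$ be the corresponding constant in Proposition \ref{key}, and set
\[
\delta_0=(2K)^{-2}.
\]
From now on, $u$ is the maximal solution of \eqref{scalar}, and we assume that $\delta=\sup|D^2u_0|\leqslant\sqrt{\delta_0}$.

\subsection{Smallness of the Hessian}

\begin{thm}\label{small}
For every $T<T_*$ we have $\|D^2u\|_T\leqslant K\delta\leqslant\frac12$, and $a$ is $\Lambda$-admissible on $X\times[0,T]$.
\end{thm}

\begin{proof}
The function $N(T)=\|D^2u\|_T$ is continuous, and $N(0)=\delta\leqslant\frac12$. By Lemma \ref{linearize} and Proposition \ref{key}, $N(T)\leqslant1$ implies $N(T)\leqslant K\delta\leqslant\frac12$. So $N$ never takes the value $1$. Thus $N<1$ on $[0,T_*)$, and both assertions follow.
\end{proof}

\subsection{The long-time existence}

What remains is the usual Schauder bootstrap.

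\begin{thm}\label{long}
We have $T_*=\infty$. For each $k\geqslant1$, $|D^ku|$ is bounded on $X\times[1,\infty)$ by a constant depending only on $k$, $n$, $g$ and $\hat\chi$.
\end{thm}

\begin{proof}
We claim that, for all $k\geqslant2$ and $\tau\in(0,T_*)$, the $C^\alpha$ norms of $Du,\dots,D^ku$ on $X\times[\tau,T_*)$ are bounded in terms of $k$, $\tau$, $n$, $g$ and $\hat\chi$. For $k=2$, apply Theorem \ref{schauder} to $u-\min u_0$. This function solves \eqref{linear} and is bounded by $\osc u_0\leqslant C$.

Assume the claim for $k$. Differentiating \eqref{scalar} in normal coordinates with respect to a spatial multi-index $\beta$ of length $k-1$, we get from \eqref{dTheta}
\[
\frac{\partial}{\partial t}\partial^\beta u=\eta(D\hat\chi+D^2u)^{ij}\,\partial_i\partial_j\partial^\beta u+f_\beta.
\]
Here $f_\beta$ is a smooth function of the coordinates and of the spatial derivatives of $u$ of orders $1$ to $k$. The coefficients are uniformly positive by Theorem \ref{small}. By the induction hypothesis, they, $f_\beta$ and $\partial^\beta u$ are bounded in $C^\alpha$ for $t\geqslant3\tau/4$. Theorem \ref{schauder} then gives the claim for $k+1$.

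If $T_*<\infty$, the claim and \eqref{scalar} bound all space and time derivatives of $u$ on $X\times[T_*/2,T_*)$. So $u$ extends smoothly to $t=T_*$, and short-time existence continues it further, contrary to maximality. Hence $T_*=\infty$, and the claim with $\tau=1$ gives the stated bounds.
\end{proof}

\section{Exponential convergence}\label{s5}

\subsection{Decay of the oscillation}

\begin{lem}\label{decay}
There is $\kappa\in(0,1)$, depending only on $n$, $g$ and $\Lambda$, such that for every $\Lambda$-admissible tensor $a$ on $X\times[0,1]$ and every smooth solution of $\dot w=a^{ij}D_iD_jw$,
\[
\osc w(\cdot,1)\leqslant\kappa\osc w(\cdot,0).
\]
\end{lem}

\begin{proof}
Suppose not. After adding constants and scaling, we find $\Lambda$-admissible tensors $a_m$ and corresponding solutions $w_m$ with
\[
0\leqslant w_m\leqslant1,\qquad \osc w_m(\cdot,1)\to1.
\]
On $X\times[\frac12,1]$ the $a_m$ are bounded in $C^\alpha$. By Theorem \ref{schauder}, so are $w_m$, $\dot w_m$, $Dw_m$ and $D^2w_m$. Along a subsequence all of these converge uniformly there, and the limit $w$ solves $\dot w=a_\infty^{ij}D_iD_jw$ with $a_\infty$ continuous and positive definite. We have $0\leqslant w\leqslant1$, and $w(\cdot,1)$ takes both values $0$ and $1$. This contradicts the strong maximum principle.
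\end{proof}

\subsection{Exponential convergence}

\begin{thm}\label{conv}
There is a constant $c$ such that $\|u(\cdot,t)-c\|_{C^k(X)}\leqslant C_ke^{-\lambda t}$ for all $t\geqslant1$ and $k\geqslant1$. Here $\lambda=-\frac12\log\kappa$, and $C_k$ depends only on $k$, $n$, $g$ and $\hat\chi$.
\end{thm}

\begin{proof}
Since $r(t)$ is non-decreasing, Theorem \ref{small} shows that each translate $a(\cdot,m+\cdot)$, $m=0,1,2,\dots$, is $\Lambda$-admissible on $X\times[0,1]$. Lemma \ref{decay} therefore gives $\osc u(\cdot,m)\leqslant\kappa^m\osc u_0$. By the maximum principle the intervals $[\min u(\cdot,t),\max u(\cdot,t)]$ are nested. So they shrink to a point $c$, and by \eqref{initial},
\[
\|u(\cdot,t)-c\|_{C^0}\leqslant\kappa^{t-1}\osc u_0\leqslant Ce^{-2\lambda t}.
\]
Now apply the interpolation inequality $\|v\|_{C^k}\leqslant C\|v\|_{C^0}^{1/2}\|v\|_{C^{2k}}^{1/2}$ to $v=u(\cdot,t)-c$, and bound the last factor by Theorem \ref{long}.
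\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{long}, the solution of \eqref{scalar}, and with it the flow \eqref{flow}, exists smoothly for all time. Estimate \eqref{main1} is contained in Theorem \ref{small}, and \eqref{main2} follows from Theorem \ref{conv}.
\end{proof}

\begin{rem}
Apart from short-time existence, we used only that the right-hand side of \eqref{scalar} is a smooth function of $(x,D^2u)$ which vanishes at $D^2u=0$ and has positive definite derivative in $D^2u$. The line bundle mean curvature flow, written relative to a deformed Hermitian-Yang-Mills metric, has the same properties. The argument therefore also proves the stability theorem of Han-Jin \cite{HJ}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B11} T. Behrndt, \emph{Generalized Lagrangian mean curvature flow in K\"ahler manifolds that are almost Einstein}, in: Complex and Differential Geometry, Springer Proc. Math. 8, Springer, 2011, 65--79.

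\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{HJ} X. Han and X. Jin, \emph{Stability of line bundle mean curvature flow}, arXiv:2001.07406.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{JL} X. Jin and J. Liu, \emph{Stability of the generalized Lagrangian mean curvature flow in cotangent bundle}, arXiv:2406.04591.

\bibitem{KL} H. Koch and T. Lamm, \emph{Parabolic equations with rough data}, arXiv:1310.3658.

\bibitem{Kry} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, Grad. Stud. Math. 12, Amer. Math. Soc., 1996.

\bibitem{LT} P.-H. Lee and C.-J. Tsai, \emph{Dynamical stability of minimal Lagrangians in K\"ahler-Einstein manifolds of non-positive curvature}, arXiv:2406.04602.

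\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{S96} K. Smoczyk, \emph{A canonical way to deform a Lagrangian submanifold}, arXiv:dg-ga/9605005.

\bibitem{STW} K. Smoczyk, M.-P. Tsui and M.-T. Wang, \emph{Generalized Lagrangian mean curvature flows: the cotangent bundle case}, J. Reine Angew. Math. 750 (2019), 97--121.

\bibitem{SW} K. Smoczyk and M.-T. Wang, \emph{Generalized Lagrangian mean curvature flows in symplectic manifolds}, Asian J. Math. 15 (2011), 129--140.

\bibitem{W} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, arXiv:1111.5888.

\end{thebibliography}

\end{document}
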